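\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\charac}{\operatorname{char}}
\newcommand{\e}{\operatorname{e}}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Bounded Cohen--Macaulay type]{A Short Proof of the Classification of
Hypersurfaces of Bounded Cohen--Macaulay Type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R=k[[x_0,\dots,x_d]]/(f)$ be a hypersurface over a field $k$. Leuschke
and Wiegand determined when the indecomposable maximal Cohen--Macaulay
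$R$-modules have bounded multiplicity, in every characteristic if $d=1$ and
in characteristic other than two if $d\ge2$. We give a short proof that needs
little beyond the basic theory of matrix factorizations and the Harada--Sai
lemma. It uses neither Kawasaki's theorem, nor Artinian pairs, nor the
Drozd--Ro\u{\i}ter criterion, nor the known list of modules over the
$D_\infty$ singularity.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

In what follows $k$ is an arbitrary field, $S=k[[x_0,\dots,x_d]]$ with
$d\ge1$, and $\n$ is the maximal ideal of $S$. We study the ring $R=S/(f)$,
where $0\ne f\in\n$. Modules are finitely generated, and MCM stands for
maximal Cohen--Macaulay. The ring $R$ has \emph{finite CM type} if its
indecomposable MCM modules fall into finitely many isomorphism classes, and
\emph{bounded CM type} if their multiplicities $\e(M)$ are bounded. One may
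just as well bound their minimal numbers of generators $\nu(M)$, because
$\nu(M)\le\e(M)\le\e(R)\nu(M)$ for $M$ MCM \cite[Corollary A.24]{LW:book}. A
module has \emph{constant rank} $n$ if it becomes free of rank $n$ over the
total quotient ring $K$ of $R$.

Our purpose is to reprove the main theorem of Leuschke and Wiegand
\cite[Theorem 3.1]{LW}.

\begin{thm}\label{main}
Let $R=S/(f)$ be as above.
\begin{enumerate}
\item For reduced $R$ of dimension one, bounded CM type and finite CM type
are equivalent.
\item A non-reduced $R$ of dimension one has infinite CM type. If it is
isomorphic to $k[[x,y]]/(y^2)$ or $k[[x,y]]/(xy^2)$, then $\nu(M)\le2$ for
all indecomposable MCM modules $M$, so its CM type is bounded. Otherwise it
has an indecomposable MCM module of each constant rank $n\ge1$, so its CM type
is unbounded.
\item For $d\ge2$ and $\charac k\ne2$, the ring $R$ has bounded CM type
exactly when
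\[
R\cong S/(g+c_2x_2^2+\dots+c_dx_d^2),
\]
where $c_i\in k^\times$ and $g\in k[[x_0,x_1]]$ defines a one-dimensional
ring of bounded CM type. One can take all $c_i=1$ if $d=2$ or if every
element of $k$ is a square.
\end{enumerate}
\end{thm}

Part (3) is printed in \cite{LW} with all $c_i=1$ over every field of
characteristic other than two. In that generality the constants cannot be
omitted, as an example in \S3 shows.

The proof in \cite{LW}, and the later accounts in \cite[Chapter 17]{LW:book}
and \cite{LW:survey}, draw on several substantial results. Part (1) comes
from the criterion of Drozd and Ro\u{\i}ter \cite{DR}, whose proof over all
fields needs the matrix reductions of Green and Reiner \cite{GR} and of
\c{C}imen \cite{Cimen}. In part (2), the large modules come from Wiegand's
case-by-case construction over Artinian pairs \cite{Wiegand}, applied to
specially chosen birational extensions, and the bound for $xy^2$ is read off
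from the classification of Buchweitz, Greuel and Schreyer \cite{BGS}. Part (3)
depends on Kawasaki's theorem on the syzygies of $R/\n^jR$ \cite{Kawasaki}.

We replace these results by four short arguments, whose ancestry is as
follows. Our large modules are Koszul matrix factorizations in which
parameters have been replaced by commuting matrices. This device is due to
Bondarenko and to Crabbe and Leuschke, who used it for $f\in\n^4$; see
\cite{CL}. The underlying families of ideals go back to \cite{BGS}. To reach
order three we confine the parameters to the tangent cone
(Proposition~\ref{cubic}) or weight the variables (Proposition~\ref{ranks}).
In the former proposition a single identity in an exterior algebra takes the
place of the block-matrix induction of \cite{CL}. The case $a=1$ of the latter
is essentially the calculation of \cite{CL} in two variables.

We treat $y^2$ and $xy^2$ together (Proposition~\ref{two}) by the method of
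hereditary graded endomorphism rings, for which see Keller, Yang and Zhou
\cite[Theorem 3.1]{KYZ}. A $\mathbb Z$-graded version of the relevant ring
for $xy^2$ was computed by Cummings et al.\ \cite{CGKLRS}, who take the list
in \cite{BGS} as their starting point; we do not need that list. For reduced
curves (Proposition~\ref{reduced}) we follow Dieterich \cite{Dieterich} and
Yoshino \cite{Yoshino:BT} as far as the Harada--Sai lemma, using the conductor
so that $k$ need not be perfect. One exact triangle then replaces their
appeal to Auslander--Reiten theory. We also use Kn\"orrer's double branched
cover \cite{Knorrer}, as \cite{LW} does, and we include his argument.

\section{Hypersurfaces of dimension at least two}

This section proves part (3) of Theorem~\ref{main}. The induction may run
into the zero power series, so here we allow $f=0$.

\subsection*{Matrix factorizations}

A \emph{matrix factorization} of $f\in\n$ is a $\mathbb Z/2$-graded free
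$S$-module $F=F^0\oplus F^1$ of finite rank with an odd endomorphism $D$ such
that $D^2=f$. Morphisms are the even $S$-linear maps commuting with $D$. The
\emph{rank} of the factorization is $\rank_SF$, and it is \emph{reduced} if
$DF\subseteq\n F$. Since $S$ is complete, the Krull--Schmidt theorem holds for
factorizations as well as for modules.

Suppose $f\ne0$. By Eisenbud's theorem (\cite{Eisenbud},
\cite[Chapter 7]{Yoshino:book}), each factorization is the direct sum of a
reduced one and copies of the trivial factorizations $(1,f)$ and $(f,1)$.
Moreover $F\mapsto M=\coker(D\colon F^1\to F^0)$ is an additive bijection, on
isomorphism classes, from reduced factorizations to MCM $R$-modules without
free summands, and $\rank F=2\nu(M)$.

Call $f\in\n$ \emph{bounded} if its indecomposable factorizations have bounded
rank. This property is unaffected by changing variables or multiplying $f$ by
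a unit. For $f\ne0$ it says that $R$ has bounded CM type.

\subsection*{Adding a square}

\begin{lemma}[Kn\"orrer]\label{cover}
Let $\charac k\neq2$, $h\in\n$ and $c\in k^\times$. Then $h$ is bounded if and
only if $h+cz^2\in S[[z]]$ is bounded.
\end{lemma}

\begin{proof}
After rescaling we may consider $z^2-h$ instead. An MCM module $N$ over
$R^\sharp=S[[z]]/(z^2-h)$ is the same as a free $S$-module with an operator
$z$ whose square is $h$, and $\nu(N)\le\rank_SN\le2\nu(N)$. So forgetting the
grading turns a factorization $F$ of $h$ into an MCM $R^\sharp$-module $UF$.
In the other direction, $N$ gives a factorization $IN=N\oplus N$ with
$D(p,q)=(zq,zp)$. Now $F$ is a direct summand of $IUF$: take $F^0$ in the
first copy and $F^1$ in the second. Also $N$ is a direct summand of $UIN$:
take the diagonal, which has the antidiagonal as a complement.

By Krull--Schmidt, every indecomposable $N$ is therefore a summand of $UF$ for
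some indecomposable $F$, and every indecomposable $F$ is a summand of $IN$ for
some indecomposable $N$. As $U$ preserves $S$-rank and $I$ doubles it, the
lemma follows.
\end{proof}

\subsection*{Order three and the passage to curves}

\begin{prop}\label{cubic}
Let $f\in\n^3$, and if $d=1$ assume that $f\in\n^4$. Then $f$ is not bounded.
\end{prop}

\begin{proof}
Let $f_3$ be the cubic part of $f$. Number the variables so that $f_3$ is not
a non-zero multiple of $x_0^3$. Then $k[t_1,\dots,t_d]/(f_3(1,t_1,\dots,t_d))$
has positive Krull dimension. Factoring out powers of a maximal ideal of
positive height, we obtain local quotients $T$ of this ring with $\dim_kT$
finite and arbitrarily large. It suffices to find an indecomposable
factorization of rank at least $\dim_kT$.

In $S\otimes_kT$ put $u_0=x_0^2$, and $u_i=x_i-t_ix_0$ for $i\ge1$. When $f$
is expanded in the variables $x_0,u_1,\dots,u_d$, the coefficient of $x_0^3$
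is $f_3(1,t_1,\dots,t_d)=0$. Hence $f=\sum_{i=0}^du_iv_i$ with all $v_i$ of
order at least two. Let $E$ be the exterior algebra over $T$ on
$\theta_0,\dots,\theta_d$, graded by parity, and let $\partial_i$ be the
contraction dual to $\theta_i$. Then
\[
F=S\otimes_kE,\qquad D=\sum_{i=0}^d(u_i\theta_i+v_i\partial_i)
\]
is a factorization of $f$. With $\tau=t_1\theta_1+\dots+t_d\theta_d$ we have
\[
D\equiv x_1\theta_1+\dots+x_d\theta_d-x_0\tau\pmod{\n^2}.
\]

Let $p$ be an endomorphism of $F$, and let $\bar p\in\End_k(E)$ be its
constant term. The linear terms of $pD=Dp$ show that $\bar p$ commutes with
left multiplication by $\theta_1,\dots,\theta_d$ and $\tau$. It therefore
commutes with $\omega=\theta_1\cdots\theta_d$ and with
\[
\theta_1\cdots\theta_{i-1}\,\tau\,\theta_{i+1}\cdots\theta_d=t_i\omega
\qquad(1\le i\le d).
\]
Since $\bar p$ is even, it preserves $\omega E^0=T\omega\cong T$. It is
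$T$-linear there, because
$\bar p(t_i\omega s)=t_i\omega\bar p(s)=t_i\bar p(\omega s)$ for $s\in E^0$.
As $T$ is local, an idempotent $p$ thus acts on $T\omega$ as $0$ or $1$.

Decompose $F$ into indecomposables. The corresponding projections add up to
$1$, so one of them is the identity on $T\omega$. That summand has rank at
least $\dim_kT$.
\end{proof}

\begin{thm}\label{reduction}
Let $\charac k\ne2$ and $f\in\n$. Then $f$ is bounded if and only if a change
of variables brings it to the form $g+c_2x_2^2+\dots+c_dx_d^2$, with
$c_i\in k^\times$ and with $g\in k[[x_0,x_1]]$ a bounded non-zero non-unit.
\end{thm}

\begin{proof}
Such a power series is bounded, by Lemma~\ref{cover}. Conversely, let $f$ be
bounded. If $f\notin\n^2$ we can take $g=x_0$. Otherwise we use induction on
$d$. For $d=1$ we need only that $f\ne0$, and Proposition~\ref{cubic} gives
this.

For $d\ge2$ the same proposition gives $f\notin\n^3$. After a linear change of
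variables, $x_d^2$ occurs in $f$ with a coefficient $c_d\ne0$. By Hensel's
lemma, $\partial f/\partial x_d$ has a root $x_d=\zeta$ in the maximal ideal
of $S'=k[[x_0,\dots,x_{d-1}]]$. Translating $x_d$ by $\zeta$ gives
$f=h+c_dx_d^2w$ with $h\in S'$ and $w\in1+\n$. Absorbing a square root of $w$
into $x_d$, we get $f=h+c_dx_d^2$. Now $h$ is bounded by Lemma~\ref{cover},
and the inductive hypothesis applies to it.
\end{proof}

\section{Dimension one}

From here on $S=k[[x,y]]$, and $f$ is again non-zero. The characteristic of
$k$ plays no role in this section.

\subsection*{Indecomposables of every rank}

\begin{prop}\label{ranks}
Fix $a\ge1$, and give $x$ weight $1$ and $y$ weight $a$. Assume that every
term of $f$ has weight at least $2a+2$. Then for each $n\ge1$ the ideal
\[
M=(x^{a+1},\,y-tx^a)\subseteq R[t]/(t^n)
\]
is an indecomposable MCM $R$-module of constant rank $n$.
\end{prop}

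\begin{proof}
The module $M$ lies in the free $R$-module $R[t]/(t^n)$ and contains
$x^{a+1}$ and $y^2$. So it is MCM of constant rank $n$.

Put $T=k[t]/(t^n)$ and $u=y-tx^a$, with $t$ of weight $0$. Expanding $f$ in
$S\otimes_kT=T[[x,u]]$, we can write $f=uv+x^{a+1}w$, where the terms of $v$
have weight at least $a+2$ and those of $w$ have weight at least $a+1$. Since
$x^{a+1},u$ is a regular sequence, $M$ is presented over $S\otimes_kT$ by
\[
\phi=\begin{pmatrix}u&w\\-x^{a+1}&v\end{pmatrix}.
\]
View $\phi$ as a $2n\times2n$ matrix over $S$, with $t$ acting as a nilpotent
Jordan block $J$. Then $u=yI-x^aJ$.

An idempotent endomorphism $\varepsilon$ of $M$ lifts to matrices $P,Q$ over
$S$ with $P\phi=\phi Q$. Write them in $n\times n$ blocks, and let bars denote
constant terms. Note that $\bar P$ is idempotent, being the map induced by
$\varepsilon$ on $M/\n M$. The first block column of $P\phi=\phi Q$ reads
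\begin{align}
P_{11}u-x^{a+1}P_{12}&=uQ_{11}+wQ_{21},\label{top}\\
P_{21}u-x^{a+1}P_{22}&=-x^{a+1}Q_{11}+vQ_{21}.\label{bottom}
\end{align}
In weight $a$, equation \eqref{top} says that $\bar P_{11}=\bar Q_{11}$ and
that this matrix commutes with $J$, hence lies in $k[J]\cong T$. Equation
\eqref{bottom} says in weight $a$ that $\bar P_{21}=0$. In weight $a+1$ it
says that $Lu=x^{a+1}(\bar P_{22}-\bar Q_{11})$, where $L$ is the part of
$P_{21}$ of weight one. The right side does not involve $y$, and $u$ is monic
of degree one in $y$, so $L=0$ and $\bar P_{22}=\bar Q_{11}$.

Thus $\bar P$ is block triangular, and its two diagonal blocks are the same
idempotent of the local ring $T$. It follows that $\bar P$ is $0$ or $1$. By
Nakayama's lemma, so is $\varepsilon$.
\end{proof}

\subsection*{The two exceptional curves}

For factorizations $X$ and $Y$ of $f$, the module $\Hom_S(X,Y)$ is a
$\mathbb Z/2$-graded complex with differential
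$\delta\alpha=D\alpha-(-1)^{|\alpha|}\alpha D$. Write $H(X,Y)$ for its
homology. The homotopy category $\TT$ has the factorizations as objects and
$H^0(X,Y)$ as morphisms. We recall its standard properties
\cite{Buchweitz,Orlov}. It is triangulated, the shift $[1]$ reverses parity,
and the cone of a morphism $X\to Y$ has rank $\rank X+\rank Y$. Taking
cokernels identifies $\TT$ with the category of MCM $R$-modules modulo maps
that factor through free modules. In particular $\TT$ is a Krull--Schmidt
category whose indecomposables are the non-free indecomposable MCM modules.

\begin{lemma}\label{nonzero}
If $X$ and $Y$ are non-zero in $\TT$, then $H(X,Y)\ne0$.
\end{lemma}

\begin{proof}
We may take $X$ and $Y$ reduced. Then $\Hom_S(X,Y)$ is a periodic complex of
non-zero free modules whose differential has entries in $\n$. If it were
exact, it would yield an infinite minimal free resolution over the regular
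ring $S$.
\end{proof}

\begin{prop}\label{two}
Let $f=hy^2$ with $h=1$ or $h=x$. Then $R$ has infinite CM type, and
$\nu(M)\le2$ for every indecomposable MCM $R$-module $M$.
\end{prop}

\begin{proof}
Let $G$ be the factorization of rank two with
$D=\left(\begin{smallmatrix}0&y\\hy&0\end{smallmatrix}\right)$, and put
$\xi=\left(\begin{smallmatrix}0&1\\-h&0\end{smallmatrix}\right)$. In
$\Hom_S(G,G)$ we have
\[
\delta\begin{pmatrix}b&0\\0&c\end{pmatrix}=y(c-b)\,\xi,\qquad
\delta\begin{pmatrix}0&b\\c&0\end{pmatrix}=y(c+hb)\cdot1 .
\]
Hence
\[
\Lambda:=H(G,G)=k[[x]]\oplus k[[x]]\xi,\qquad\xi^2=-h .
\]
Put $\pi=x$ if $h=1$, and $\pi=\xi$ if $h=x$. In both cases $\pi$ is a
non-zero-divisor, and every non-zero homogeneous element of $\Lambda$ is a
homogeneous unit times a power of $\pi$. So a homogeneous matrix over
$\Lambda$ can be diagonalized, by repeatedly pivoting on an entry with the
least exponent. Every finitely generated graded $\Lambda$-module is therefore
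a direct sum of shifts of $\Lambda$ and of the modules $\Lambda/(\pi^m)$.

Regard $\pi^m$ as a morphism from $G$ or $G[1]$ to $G$, and let $C_m$ be its
cone. It has rank four. The long exact sequence gives
$H(G,C_m)=\Lambda/(\pi^m)$, generated by the canonical map $G\to C_m$.

Now let $X$ be any factorization. Write $H(G,X)=\bigoplus_j\gamma_j\Lambda$,
where each $\gamma_j$ is homogeneous with annihilator $0$ or $(\pi^{m_j})$.
Each $\gamma_j$ is a morphism from a shift of $G$ to $X$. If its annihilator
is $(\pi^{m_j})$, extend it to the same shift of $C_{m_j}$. Adding up these
morphisms gives $Y\to X$, where $Y$ is a direct sum of shifts of $G$ and of
the $C_m$, and $H(G,Y)\to H(G,X)$ is bijective. By Lemma~\ref{nonzero} the
cone of $Y\to X$ is zero, so $X\cong Y$ in $\TT$.

Consequently every indecomposable object of $\TT$ is represented by a
factorization of rank at most four, and $\nu(M)\le2$ follows. Finally, the
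$C_m$ are pairwise non-isomorphic and all have rank four, which would be
impossible with only finitely many indecomposables.
\end{proof}

\subsection*{Reduced curves}

We use the Harada--Sai lemma (\cite{HS}; see also
\cite[Lemma 4.1]{LW:survey}): \emph{a composite of $2^\ell$ non-isomorphisms
between indecomposable modules of length at most $\ell$ is zero.}

\begin{prop}\label{reduced}
If $R$ is reduced and has bounded CM type, then it has finite CM type.
\end{prop}

\begin{proof}
By a \emph{chain} of length $j$ we mean a composite of $j$ non-isomorphisms
between indecomposable objects of $\TT$. The chains of length $0$ are the
identity maps of indecomposables. We first show that all sufficiently long
chains are zero.

The normalization $\bar R$ is a product of discrete valuation rings and is
finite over $R$. Choose a non-zero-divisor $b\in\n R$ with
$b\bar R\subseteq R$, and put $c=b^2$. If $M$ is MCM, then
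$\bar RM\subseteq K\otimes_RM$ is a direct summand of some $\bar R^r$, and
multiplication by $c$ on $M$ factors as
\[
M\hookrightarrow\bar R^r\xrightarrow{\ b\ }R^r\hookrightarrow\bar R^r
\twoheadrightarrow\bar RM\xrightarrow{\ b\ }M .
\]
So $c$ kills $\Ext^1_R(M,-)$ and all morphisms in $\TT$.

Let $M$ be indecomposable. Then so is $M/c^2M$, by the following argument of
Maranda. Let $\varepsilon$ be an idempotent endomorphism of $M/c^2M$. The
obstruction to lifting $M\to M/c^2M\xrightarrow{\varepsilon}M/c^2M$ to an
endomorphism of $M$ lies in $\Ext^1_R(M,M)$. The obstruction to lifting its
reduction $M\to M/cM$ is $c$ times that class, and so is zero. Thus
$\varepsilon$ agrees modulo $c$ with some $p\in\End_R(M)$. One of $p$ and
$1-p$ is invertible, so by Nakayama's lemma one of $\varepsilon$ and
$1-\varepsilon$ is surjective, and hence is the identity.

Also, a map of MCM modules that is bijective modulo $c^2$ is bijective.
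Indeed, it is onto, and its kernel $L$ satisfies $L=c^2L$ because $c$ is
regular on the target. By hypothesis the lengths of the modules $M/c^2M$, for
$M$ indecomposable, are at most some $\ell$. By the Harada--Sai lemma, a chain
of length $2^\ell$ is represented by a homomorphism that vanishes modulo
$c^2$. Such a homomorphism is $c^2$ times another one, so it is zero in $\TT$.

Now suppose that $\TT$ has infinitely many indecomposables. Call a morphism
$g\colon Z\to X$ \emph{wide} if $g\circ\Hom_\TT(N,Z)\ne0$ for infinitely many
non-isomorphic indecomposables $N$. Wide chains exist: for any indecomposable
$Z$, Lemma~\ref{nonzero} shows that the identity of $Z$ or of $Z[1]$ is wide.
Let $g\colon Z\to X$ be a wide chain of maximal length. Choose an
indecomposable $M\not\cong Z$ and $r\colon M\to Z$ with $gr\ne0$, and form an
exact triangle
\[
M\xrightarrow{\ gr\ }X\xrightarrow{\ q\ }\bigoplus_iX_i\longrightarrow M[1]
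\]
with the $X_i$ indecomposable. No component $q_i$ of $q$ is an isomorphism,
since $q_igr=0$. So $gr$ and the finitely many $q_ig$ are longer chains than
$g$, and none of them is wide. Hence, for all but finitely many
indecomposables $N$,
\[
qg\circ\Hom_\TT(N,Z)=0\qquad\text{and}\qquad gr\circ\Hom_\TT(N,M)=0 .
\]
For such an $N$ and any $s\colon N\to Z$, the first equation and the triangle
show that $gs$ factors through $gr$. The second equation then gives $gs=0$.
So $g$ is not wide, a contradiction.
\end{proof}

\section{Summary}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
Finite CM type is obviously bounded, so Proposition~\ref{reduced} gives (1).
Theorem~\ref{reduction} gives (3). For the last sentence of (3), divide by
$c_2$ if $d=2$, and rescale the variables if the $c_i$ are squares.

For (2), write $f=g^2h$ with $g\in\n$. If $f\in\n^4$, then
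Proposition~\ref{ranks} applies with $a=1$. Otherwise $g\notin\n^2$, and we
may choose coordinates with $g=y$. If $h$ is a unit, then
$R\cong k[[x,y]]/(y^2)$. If $h$ and $y$ generate $\n$, then
$R\cong k[[x,y]]/(xy^2)$. These two rings are covered by
Proposition~\ref{two}. In the remaining case $h\in(y)+\n^2=(x^2,y)$, so
$f\in(x^2,y)^3$ and Proposition~\ref{ranks} applies with $a=2$. A module of
constant rank $n$ needs at least $n$ generators, so whenever
Proposition~\ref{ranks} applies the CM type is unbounded, and in particular
infinite.
\end{proof}

To see that the constants in (3) are needed, consider
\[
R=\mathbb R[[x_0,\dots,x_3]]/(x_0x_1^2+x_2^2-x_3^2).
\]
It has bounded CM type by Proposition~\ref{two} and Lemma~\ref{cover}, and its
associated graded ring is not a domain. But for any non-unit
$g\in\mathbb R[[x_0,x_1]]$, the initial form of $g+x_2^2+x_3^2$ is either
linear or an irreducible quadric. The ring defined by $g+x_2^2+x_3^2$
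therefore has a domain as its associated graded ring, and cannot be isomorphic
to $R$.

Finally, the proof of Lemma~\ref{cover} shows that adding a square at most
doubles the bound on the number of generators. Starting from
Proposition~\ref{two}, we recover the bound $2^d$ of \cite[Theorem 3.3]{LW}
for the hypersurfaces in (3) with $g=x_1^2$ or $g=x_0x_1^2$.

\begin{thebibliography}{CGKLRS25}

\bibitem[Buc21]{Buchweitz} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay
modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc.,
2021.

\bibitem[BGS87]{BGS} R.-O. Buchweitz, G.-M. Greuel and F.-O. Schreyer,
\emph{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math.
88 (1987), 165--182.

\bibitem[\c{C}im98]{Cimen} N. \c{C}imen, \emph{One-dimensional rings of finite
Cohen--Macaulay type}, J. Pure Appl. Algebra 132 (1998), 275--308.

\bibitem[CL11]{CL} A. Crabbe and G. J. Leuschke, \emph{Wild hypersurfaces},
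J. Pure Appl. Algebra 215 (2011); arXiv:1008.2465.

\bibitem[CGKLRS25]{CGKLRS} C. Cummings, S. Gratz, E. Kirkman, J. C. Letz,
J. D. Rock and \v{S}. \v{S}penko, \emph{An equivalence linking CM-types
$A_\infty$ and $D_\infty$}, arXiv:2510.24642.

\bibitem[Die87]{Dieterich} E. Dieterich, \emph{Reduction of isolated
singularities}, Comment. Math. Helv. 62 (1987), 654--676.

\bibitem[DR67]{DR} Ju. A. Drozd and A. V. Ro\u{\i}ter, \emph{Commutative rings
with a finite number of indecomposable integral representations}, Izv. Akad.
Nauk SSSR Ser. Mat. 31 (1967), 783--798.

\bibitem[Eis80]{Eisenbud} D. Eisenbud, \emph{Homological algebra on a complete
intersection, with an application to group representations}, Trans. Amer.
Math. Soc. 260 (1980), 35--64.

\bibitem[GR78]{GR} E. L. Green and I. Reiner, \emph{Integral representations
and diagrams}, Michigan Math. J. 25 (1978), 53--84.

\bibitem[HS70]{HS} M. Harada and Y. Sai, \emph{On categories of indecomposable
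modules I}, Osaka J. Math. 7 (1970), 323--344.

\bibitem[Kaw96]{Kawasaki} T. Kawasaki, \emph{Local cohomology modules of
indecomposable surjective-Buchsbaum modules over Gorenstein local rings},
J. Math. Soc. Japan 48 (1996), 551--566.

\bibitem[KYZ09]{KYZ} B. Keller, D. Yang and G. Zhou, \emph{The Hall algebra of
a spherical object}, J. London Math. Soc. 80 (2009); arXiv:0810.5546.

\bibitem[Kn\"o87]{Knorrer} H. Kn\"orrer, \emph{Cohen--Macaulay modules on
hypersurface singularities I}, Invent. Math. 88 (1987), 153--164.

\bibitem[LW05]{LW} G. J. Leuschke and R. Wiegand, \emph{Hypersurfaces of
bounded Cohen--Macaulay type}, J. Pure Appl. Algebra 201 (2005);
arXiv:math/0208083. (Our references are to the arXiv version.)

\bibitem[LW12a]{LW:book} G. J. Leuschke and R. Wiegand, \emph{Cohen--Macaulay
representations}, Math. Surveys Monogr. 181, Amer. Math. Soc., 2012.

\bibitem[LW12b]{LW:survey} G. J. Leuschke and R. Wiegand, \emph{Brauer--Thrall
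theory for maximal Cohen--Macaulay modules}, arXiv:1211.3172.

\bibitem[Orl04]{Orlov} D. Orlov, \emph{Triangulated categories of
singularities and D-branes in Landau--Ginzburg models}, Proc. Steklov Inst.
Math. 246 (2004), 227--248.

\bibitem[Wie89]{Wiegand} R. Wiegand, \emph{Noetherian rings of bounded
representation type}, in Commutative algebra (Berkeley, 1987), Math. Sci. Res.
Inst. Publ. 15, Springer, 1989, 497--516.

\bibitem[Yos87]{Yoshino:BT} Y. Yoshino, \emph{Brauer--Thrall type theorem for
maximal Cohen--Macaulay modules}, J. Math. Soc. Japan 39 (1987), 719--739.

\bibitem[Yos90]{Yoshino:book} Y. Yoshino, \emph{Cohen--Macaulay modules over
Cohen--Macaulay rings}, London Math. Soc. Lecture Note Ser. 146, Cambridge
Univ. Press, 1990.

\end{thebibliography}

\end{document}
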